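\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bfh}{{\bf h}}
\newcommand{\bfj}{{\bf j}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bft}{{\bf t}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfz}{{\bf 0}}
\newcommand{\bfG}{{\bf G}}
\newcommand{\bfw}{{\bm\omega}}
\newcommand{\bfTh}{{\bm\Theta}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
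\newcommand{\std}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[The extremal Whittle estimator]{A short proof of the central limit theorem for the extremal Whittle estimator of a heavy-tailed random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Whittle estimator built from the extremal periodogram of a stationary regularly varying field on the planar lattice. Its asymptotic normality is the main result of a paper by Damek, Mikosch, Zhao and Zienkiewicz. We give a short proof under their assumptions. It consists of one lemma on the cumulants of the circular empirical extremogram and one inequality for the score function. We also correct the formula for the limiting covariance matrix.
\end{abstract}
\maketitle

\section{Introduction and motivation}

\subsection{Regular variation and the extremogram}
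Let $(X_\bfs)_{\bfs\in\bbz^2}$ be a strictly stationary $\bbr^d$-valued field with generic element $X$. It is {\em regularly varying} with index $\beta>0$ if there is a field $(\Xi_\bfs)$ such that, for finite $A\subset\bbz^2$ and $t>0$, as $x\to\infty$,
\[
\P\big((X_\bfs/|X_\bfz|)_{\bfs\in A}\in\cdot\ \big|\ |X_\bfz|>x\big)\stackrel{w}{\to}\P\big((\Xi_\bfs)_{\bfs\in A}\in\cdot\big)\,,\qquad
\frac{\P(|X|>tx)}{\P(|X|>x)}\to t^{-\beta}\,;
\]
see Wu and Samorodnitsky \cite{WS}. Applying the first relation at the levels $tx$, $t\ge1$, one sees that it holds jointly with the convergence of $|X_\bfz|/x$ to an independent Pareto variable. Hence the limits
\begin{equation}\label{eq:gamma}
\gamma(\bfh_1,\ldots,\bfh_q)=\lim_{x\to\infty}\P\big(\min_i|X_{\bfh_i}|>x\ \big|\ |X_\bfz|>x\big)
=\E\big[1\wedge\min_i|\Xi_{\bfh_i}|^\beta\big]
\end{equation}
exist. For $q=1$ we obtain the {\em spatial extremogram} $\gamma(\bfh)=\gamma(-\bfh)\in[0,1]$, which we assume to be summable.

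\subsection{The extremal spectral density and periodogram}
The field is observed on $\Lambda_n^2=\{1,\ldots,n\}^2$. Take integers $m=m_n\to\infty$ and thresholds $a_m$ with $m\,\P(|X|>a_m)\to1$, and put
\[
I_\bfs={\bf 1}(|X_\bfs|>a_m)\,,\qquad p=\E[I_\bfz]\,,\qquad \wh I_\bfs=I_\bfs-p\,,\qquad \vep_n=\sqrt m/n\,.
\]
The {\em extremal spectral density} and the {\em extremal periodogram} are the functions
\[
f(\bfw)=\sum_{\bfh\in\bbz^2}\gamma(\bfh)\cos(\bfh^\top\bfw)\,,\qquad
\wh f(\bfw)=\frac m{n^2}\Big|\sum_{\bfs\in\Lambda_n^2}\wh I_\bfs\,{\rm e}^{i\bfw^\top\bfs}\Big|^2
\]
on $\Pi^2=[0,2\pi]^2$. For time series these notions are due to Davis and Mikosch \cite{DM} (extremogram) and Mikosch and Zhao \cite{MZ14,MZ15} (periodogram). Cho et al.\ \cite{CDG} and Buhl and Kl\"uppelberg \cite{BK} proved central limit theorems for the empirical extremogram of a field at finitely many lags. Niu et al.\ \cite{NCWZ} recently based goodness-of-fit tests on $\wh f$.

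\subsection{Whittle estimation}
Damek et al.\ \cite{DMZZ} fit a parametric family $(f_\Theta)$ to $\wh f$ by Whittle's method. Their main result, Theorem~4.2, says that the estimator is unique and asymptotically normal at the rate $\vep_n$. Their proof, the only one we know, treats the lags in three ranges. It uses a blocking argument, estimates for discretized Fourier coefficients and a case analysis of fourth moments. These are followed by Ces\`aro approximation and a study of the Hessian of the likelihood.

Our aim is a simpler proof, which uses no result from \cite{DMZZ}. The Fourier coefficients of $\wh f$ on the grid of Fourier frequencies are exactly the {\em circular} sample autocovariances of $(\wh I_\bfs)$. We bound their cumulants {\em uniformly in the lag}. Such bounds can be summed against any absolutely summable sequence of weights, and by Wiener's lemma the weights in Whittle's method are of this kind. No blocks, no truncation of the periodogram and no discretization estimates are needed.

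The ingredients have a long history. Cumulants are a classical tool for periodogram functionals; see Brillinger \cite{Bri} and Dahlhaus \cite{Dah}. We count their terms as in Janson's \cite{Jan} method of dependency graphs. Bardet et al.\ \cite{BDL} studied Whittle estimators by viewing the integrated periodogram as a linear functional on a Sobolev space, controlled by variance bounds which are uniform in the lag; we do the same on the Wiener algebra. The circular extremogram appears in the bootstrap of \cite{NCWZ}, and the consistency step follows Hannan \cite{Han}.

Two points in the statement of \cite[Theorem~4.2]{DMZZ} need care. The formula given there for the Gaussian limit is incorrect, and we prove the theorem with the correct one. Also, uniqueness of the estimator has to be read as uniqueness with probability tending to one.

Section~\ref{sec:prel} lists the assumptions on the field and states a limit theorem for the periodogram. The main result is in Section~\ref{sec:whittle}. Section~\ref{sec:ex}, which the proofs do not use, shows by example that the two changes just mentioned are unavoidable. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

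\section{Preliminaries}\label{sec:prel}

\subsection{Mixing conditions}
Distances in $\bbz^2$ refer to the max-norm $\|\cdot\|$. Let $\alpha_{j,k}(\ell)$ be the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\sigma(X_\bfs,\bfs\in S)$ and $B\in\sigma(X_\bft,\bft\in T)$, where $\#S\le j$, $\#T\le k$, and the sets $S,T$ are at distance at least $\ell$.

\subsection*{Condition (M)}
We have $m=o(n)$, and there are integers $r=r_n\to\infty$ with $nr/m^{3/2}\to0$ and $r^4/m\to0$ for which the following hold.
\begin{enumerate}
\item $\sup_{j,k}\alpha_{j,k}(\ell)\le\alpha(\ell)\le K\rho^{\ell^\tau}$ for a non-increasing function $\alpha$ and some $K,\tau>0$, $\rho\in(0,1)$. Moreover, $n^7\alpha(r)\to0$.
\item $mp=1+O(1/m)$ and $\sup_{1\le\|\bfh\|\le r}|\P(I_\bfh=1\mid I_\bfz=1)-\gamma(\bfh)|=o(\vep_n)$.
\item $\sum_{r<\|\bfh\|\le n}\gamma(\bfh)=o(\vep_n)$.
\end{enumerate}

\begin{remark}
Each of these requirements is part of {\bf (M1)}, {\bf (M2)} or the additional rate conditions in Theorem~2.6 of \cite{DMZZ}, all of which are assumed in their main theorem. We have left out what we do not use, notably the anti-clustering condition.
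\end{remark}

\subsection{Standard tools}
Apart from elementary analysis and probability, we use three textbook facts.

{\em The covariance inequality} \cite[Theorem~17.2.1]{IL}. If $\xi,\xi'$ are bounded by $1$ in absolute value and depend on the field only through two finite sets of sites at distance at least $\ell$, then $|\cov(\xi,\xi')|\le4\alpha(\ell)$.

{\em Cumulants} \cite[Section~2.3]{Bri}. The joint cumulant of bounded variables is
\begin{equation}\label{eq:cum}
\cum(\xi_1,\ldots,\xi_q)=\sum_{\mathcal P}(-1)^{\#\mathcal P-1}(\#\mathcal P-1)!\prod_{B\in\mathcal P}\E\Big[\prod_{i\in B}\xi_i\Big]\,,
\end{equation}
where $\mathcal P$ runs through the partitions of $\{1,\ldots,q\}$. It is multilinear, and it vanishes if the variables split into two non-empty independent groups. Moments are polynomials in cumulants. Thus, by the method of moments, a sequence has a (possibly degenerate) normal limit if its means and variances converge and all its higher cumulants tend to zero.

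{\em Wiener's lemma} \cite[Lemma~11.6 and Theorem~10.12]{Rud}. Let $\cA$ be the Banach algebra of functions $g(\bfw)=\sum_\bfh g_\bfh\cos(\bfh^\top\bfw)$ with real $g_\bfh=g_{-\bfh}$ and $\|g\|_\cA=\sum_\bfh|g_\bfh|<\infty$. If $g\in\cA$ has no zero, then $1/g\in\cA$, and $g\mapsto1/g$ is continuous on the set of such $g$.

\subsection{Asymptotic theory for the extremal periodogram}
Write
\[
\av g=\frac1{(2\pi)^2}\int_{\Pi^2}g(\bfw)\,d\bfw\,,\qquad
\av g_n=\frac1{n^2}\sum_{\bfj\in\Lambda_n^2}g(2\pi\bfj/n)\,,\qquad
D_n(g)=\av{(\wh f-f)\,g}_n\,,
\]
componentwise if $g$ is vector- or matrix-valued. With the notation \eqref{eq:gamma}, let
\begin{equation}\label{eq:Sigma}
\Sigma(\bfh,\bfk)=\sum_{\bfu\in\bbz^2}\gamma(\bfh,\bfu,\bfu+\bfk)\le\sum_{\bfu\in\bbz^2}\gamma(\bfu)<\infty\,.
\end{equation}
Under {\bf (M)} this is a limit of covariance functions (Lemma~\ref{lem:cum}), so there is a centered Gaussian field $(Z_\bfh)$ with covariance $\Sigma$. As $\Sigma$ is bounded, $\sum_\bfh g_\bfh Z_\bfh$ converges in $L^2$ for $g\in\cA$.

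\begin{theorem}\label{thm:per}
Under {\bf (M)}, as $n\to\infty$,
\begin{enumerate}
\item[\rm 1.] $\vep_n^{-1}D_n(g)\std\sum_{\bfh}g_\bfh Z_\bfh$ for every $g\in\cA$;
\item[\rm 2.] $\Delta_n:=\sup_{\|g\|_\cA\le1}|D_n(g)|\stp0$.
\end{enumerate}
\end{theorem}

Part 1 corresponds to \cite[Theorem~2.6]{DMZZ}, without the smoothness assumption on $g$ made there.

\section{The Whittle estimator}\label{sec:whittle}
Consider a family of stationary regularly varying fields with extremograms $\gamma_\Theta$ and extremal spectral densities $f_\Theta$, where $\Theta=(\theta_1,\ldots,\theta_s)$ ranges over a compact set $\bfTh\subset\bbr^s$. The observed field belongs to an interior point $\Theta_0$, so that $f=f_{\Theta_0}$. A {\em Whittle estimator} $\Theta_n$ is a minimizer over $\bfTh$ of
\[
\sigma_n^2(\Theta)=\exp\big(\av{\log f_\Theta}_n\big)\,\av{\wh f/f_\Theta}_n\,.
\]
Ties are broken by any fixed rule. Since $\sigma_n^2$ is determined by finitely many indicators, no questions of measurability arise. We write $\partial_i=\partial/\partial\theta_i$ and $\nabla$ for the gradient in $\Theta$.

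\subsection*{Condition (W)}
\begin{enumerate}
\item The observed field satisfies {\bf (M)}.
\item $\inf_{(\bfw,\Theta)\in\Pi^2\times\bfTh}f_\Theta(\bfw)>0$.
\item $f/f_\Theta$ is non-constant whenever $\Theta\ne\Theta_0$.
\item Each $\gamma_\Theta(\bfh)$ is twice differentiable in $\Theta$, the series $\sum_\bfh\gamma_\Theta(\bfh)$ converges uniformly on $\bfTh$, and
\begin{equation}\label{eq:der}
\max_{i,j}\sup_{\Theta\in\bfTh}\sum_{\bfh}\big(|\partial_i\gamma_\Theta(\bfh)|+|\partial_i\partial_j\gamma_\Theta(\bfh)|\big)<\infty\,.
\end{equation}
\item With $\phi=\nabla\log f_\Theta|_{\Theta=\Theta_0}$, the matrix $V=\av{\phi\phi^\top}-\av\phi\av\phi^\top$ is non-singular.
\end{enumerate}

\begin{remark}
This is Condition {\bf (W)} of \cite{DMZZ}, with unused parts removed. One of these is the bound $\sup_\Theta\sum_\bfh|h_1h_2|\gamma_\Theta(\bfh)<\infty$. Uniform summability of $\gamma_\Theta$ is recorded as a consequence of that bound in \cite[Remark~4.1]{DMZZ}, and the resulting joint continuity of $f_\Theta(\bfw)$ is used in their Lemma~8.1. Because $h_1h_2$ vanishes on the axes, we prefer to list uniform summability explicitly. For convex $\bfTh$ it follows from \eqref{eq:der}.
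\end{remark}

Define the $\bbr^s$-valued function $\psi=(\phi-\av\phi)/f$ and its Fourier coefficients $\psi_\bfh=\av{\psi\cos(\bfh^\top\cdot)}$. We will see that they are absolutely summable.

\begin{theorem}\label{thm:main}
Under {\bf (W)} a minimizer $\Theta_n$ of $\sigma_n^2$ exists, it is unique with probability tending to one, and
\[
\frac n{\sqrt{m_n}}\,(\Theta_n-\Theta_0)\std\bfG=V^{-1}\sum_{\bfh\in\bbz^2}\psi_\bfh Z_\bfh\sim N(\bfz,W)\,,
\]
where $W=V^{-1}\big(\sum_{\bfh,\bfk}\Sigma(\bfh,\bfk)\,\psi_\bfh\psi_\bfk^\top\big)V^{-1}$.
\end{theorem}

\begin{remark}
In our notation, the limit printed in \cite{DMZZ} is
\begin{equation}\label{eq:wrong}
-(2\pi)^4\,V^{-1}\av\phi\sum_\bfh\av{\cos(\bfh^\top\cdot)/f}\,Z_\bfh\,.
\end{equation}
The discrepancy comes from the last part of their proof, where the quotient $f_\Theta/\exp(\av{\log f_\Theta}_n)$ is differentiated and the derivative of the numerator is lost.
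\end{remark}

\section{Example: Max-moving averages}\label{sec:ex}
Let $N,N',N''$ be independent fields of iid unit Fr\'echet variables, and let $\bfe_1,\bfe_2$ be the unit vectors. For $b_1,b_2\ge0$ with $b_1+b_2\le1/4$ put
\[
X_\bft=\max\big\{b_1N_\bft,\ b_1N_{\bft-\bfe_1},\ b_2N'_\bft,\ b_2N'_{\bft-\bfe_2},\ (1-2b_1-2b_2)N''_\bft\big\}\,.
\]
Then $f(\bfw)=1+2b_1\cos\omega_1+2b_2\cos\omega_2$. Choose $m=\lfloor n^{3/4}\rfloor$, $r=\lceil\log n\rceil$ and $p=1/m$. The field is $1$-dependent and the supremum in {\bf (M)}(2) is $O(1/m)$. Both models below therefore satisfy {\bf (W)}, also in the form given in \cite{DMZZ}.

\subsection{The limiting variance}
Take $(b_1,b_2)=(\theta,0)$ and $\bfTh=[\theta_0/2,1/4]$, where $0<\theta_0<1/4$. By \eqref{eq:Sigma}, the only non-zero $Z_\bfh$ are $Z_\bfz$ and $Z_{\bfe_1}=Z_{-\bfe_1}$, with variances $1+2\theta_0$ and $\theta_0$ and covariance $2\theta_0$. We have $0=\av{\psi f}=\psi_\bfz+2\theta_0\psi_{\bfe_1}$ and $V=\av{2\psi\cos\omega_1}=2\psi_{\bfe_1}$. Hence
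\[
\bfG=Z_{\bfe_1}-\theta_0Z_\bfz\,,\qquad W=\theta_0(1-\theta_0)(1-2\theta_0)\,.
\]
As $\theta_0\downarrow0$ we have $V\to2$ and $\av\phi=O(\theta_0)$, so the variance of \eqref{eq:wrong} is $O(\theta_0^2)$. For small $\theta_0$ it is thus different from $W$.

\subsection{Uniqueness}
Take $(b_1,b_2)=(\theta,1/4-\theta)$ and $\bfTh=[1/16,3/16]$. With positive probability there is no exceedance in $\Lambda_n^2$. Then $\wh f$ vanishes at all Fourier frequencies except $(2\pi,2\pi)$, where $f_\theta=3/2$. So $\log\sigma_n^2(\theta)$ equals $\av{\log f_\theta}_n$ plus a constant. This function is concave and symmetric about $1/8$, and both endpoints minimize it. Almost sure uniqueness therefore fails for every $n$.

\section{Proof of Theorem~\ref{thm:per}}\label{sec:proof1}
From now on $n$ is large, and $c$ denotes constants which do not depend on $n$, the lags or $\Theta$. The rates in {\bf (M)} give
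\[
1/m=o(\vep_n)\,,\qquad r/n=o(\vep_n)\,,\qquad r^2\vep_n\to0\,,\qquad mn^2\alpha(r)\to0\,.
\]
We first note that
\begin{equation}\label{eq:basic}
\sum_{\|\bfv\|>r}\gamma(\bfv)=o(\vep_n)\,,\qquad
\sup_{\bfv\in\bbz^2}\big|m\cov(I_\bfz,I_\bfv)-\gamma(\bfv)\big|=o(\vep_n)\,.
\end{equation}
Indeed, {\bf (M)}(3) at the sample size $N^2$ gives $\sum_{N<\|\bfv\|\le N^2}\gamma(\bfv)\le1/N$ for large $N$, because $r_{N^2}\le N$ and $\vep_{N^2}\le1/N$. Summing over $N=n,n^2,n^4,\ldots$, we see that the lags $\|\bfv\|>n$ contribute at most $2/n=o(\vep_n)$. This proves the first relation. The second follows from {\bf (M)}(2) if $\|\bfv\|\le r$. If $\|\bfv\|>r$, it follows from the first and from $|\cov(I_\bfz,I_\bfv)|\le\alpha(r)$.

Let $\bfs\oplus\bfh$ be the point of $\Lambda_n^2$ congruent to $\bfs+\bfh$ modulo $n$, and put $J_\bfs^\bfh=\wh I_\bfs\wh I_{\bfs\oplus\bfh}$. By orthogonality of the exponentials on the Fourier grid,
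\begin{equation}\label{eq:Z}
Z_{n,\bfh}:=\vep_n^{-1}D_n\big(\cos(\bfh^\top\cdot)\big)
=\vep_n\sum_{\bfs\in\Lambda_n^2}J_\bfs^\bfh-\vep_n^{-1}\sum_{\bfv\equiv\bfh\ ({\rm mod}\ n)}\gamma(\bfv)\,.
\end{equation}
These variables are $n$-periodic in $\bfh$. Since $|\wh I_\bfa|\le\min(1,I_\bfa+p)$,
\begin{equation}\label{eq:J}
|J_\bfs^\bfh|\le\min(1,I_\bfa+p)\qquad\text{for both }\bfa\in\{\bfs,\bfs\oplus\bfh\}\,.
\end{equation}

\begin{lemma}\label{lem:cum}
Under {\bf (M)}, as $n\to\infty$,
\begin{enumerate}
\item[\rm 1.] $\sup_\bfh|\E[Z_{n,\bfh}]|\to0$;
\item[\rm 2.] $\sup_{\bfh,\bfk}|\cov(Z_{n,\bfh},Z_{n,\bfk})|\le c$, and $\cov(Z_{n,\bfh},Z_{n,\bfk})\to\Sigma(\bfh,\bfk)$ for all $\bfh,\bfk$;
\item[\rm 3.] $\sup_{\bfh_1,\ldots,\bfh_q}|\cum(Z_{n,\bfh_1},\ldots,Z_{n,\bfh_q})|\to0$ for each $q\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part 1.} We may assume $\|\bfh\|\le n/2$. Then every $\bfv\equiv\bfh$ other than $\bfh$ has norm at least $n/2>r$. By \eqref{eq:basic} and \eqref{eq:Z}, uniformly in $\bfh$,
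\[
\vep_n\E[Z_{n,\bfh}]=\frac1{n^2}\sum_{\bfs\in\Lambda_n^2}\big(\gamma((\bfs\oplus\bfh)-\bfs)-\gamma(\bfh)\big)+o(\vep_n)\,.
\]
If $\|\bfh\|>r$, all the values of $\gamma$ in this sum are $o(\vep_n)$. If $\|\bfh\|\le r$, at most $2rn$ summands are non-zero, and $r/n=o(\vep_n)$.

{\bf Part 2.} We have
\[
\cov(Z_{n,\bfh},Z_{n,\bfk})=\frac1{n^2}\sum_{\bfs,\bft\in\Lambda_n^2}m\cov(J_\bfs^\bfh,J_\bft^\bfk)\,.
\]
Choose $\bfa\in\{\bfs,\bfs\oplus\bfh\}$ and $\bfb\in\{\bft,\bft\oplus\bfk\}$ as close to each other as possible, and let $\bfv=\bfb-\bfa$. By the covariance inequality, the pairs $(\bfs,\bft)$ with $\|\bfv\|>r$ contribute at most $4mn^2\alpha(r)\to0$. For any pair, \eqref{eq:J} and \eqref{eq:basic} yield
\[
m\,|\cov(J_\bfs^\bfh,J_\bft^\bfk)|\le m\cov(I_\bfa,I_\bfb)+8mp^2=\gamma(\bfv)+o(\vep_n)\,.
\]
Given $\bfs$ and $\bfv$, there are at most four possibilities for $\bft$. Hence the pairs with $H\le\|\bfv\|\le r$ contribute, in absolute value and uniformly in $\bfh,\bfk$, at most
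\begin{equation}\label{eq:tail}
4\sum_{\|\bfv\|\ge H}\gamma(\bfv)+o(r^2\vep_n)=4\sum_{\|\bfv\|\ge H}\gamma(\bfv)+o(1)\,.
\end{equation}
The choice $H=0$ proves the uniform bound.

Now fix $\bfh,\bfk,H$ and consider the pairs with $\|\bfv\|<H$. Each $\bfs$ occurs in a bounded number of them, and the summands are bounded. So we may discard the $O(n)$ sites $\bfs$ within distance $H+\|\bfh\|+\|\bfk\|$ of the complement of $\Lambda_n^2$. In the remaining pairs $\oplus$ is ordinary addition, and $\bfu=\bft-\bfs$ runs through a fixed finite set, which increases to $\bbz^2$ as $H\to\infty$. Multiplying out and using stationarity and \eqref{eq:gamma}, we get
\[
m\cov(J_\bfs^\bfh,J_\bft^\bfk)=m\,\E[I_\bfz I_\bfh I_\bfu I_{\bfu+\bfk}]+O(mp^2)\to\gamma(\bfh,\bfu,\bfu+\bfk)\,.
\]
In view of \eqref{eq:tail}, it remains to let $H\to\infty$.

{\bf Part 3.} Here $c$ may depend on $q$. The cumulant in question equals
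\[
\vep_n^q\sum_{\bfs_1,\ldots,\bfs_q\in\Lambda_n^2}\cum(\xi_1,\ldots,\xi_q)\,,\qquad\xi_i=J_{\bfs_i}^{\bfh_i}\,.
\]
Let $L=\lfloor n^{1/8}\rfloor$. Form a graph on $\{1,\ldots,q\}$ by joining $i$ and $j$ if the sets $\{\bfs_i,\bfs_i\oplus\bfh_i\}$ and $\{\bfs_j,\bfs_j\oplus\bfh_j\}$ are at distance at most $L$.

If the graph is disconnected, replace the variables of one component by a copy independent of the others. This makes the cumulant vanish and changes each moment in \eqref{eq:cum} by at most $4\alpha(L)$. Hence $|\cum(\xi_1,\ldots,\xi_q)|\le c\,\alpha(L)$.

The graph is connected for at most $c\,n^2L^{2(q-1)}$ tuples: choose a spanning tree, then $\bfs_1$, and then each further site along the tree in at most $4(2L+1)^2$ ways. For these tuples we use $|\cum(\xi_1,\ldots,\xi_q)|\le c\,p$, which follows from \eqref{eq:cum} and \eqref{eq:J}.

Since $\vep_n^2n^2p=mp\to1$ and $2(q-1)\le4(q-2)$, the total is at most
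\[
c\,n^{2q}\alpha(L)+c\,(\vep_nL^4)^{q-2}\le c\,n^{2q}\rho^{L^\tau}+c\,(m/n)^{(q-2)/2}\to0\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
For $g\in\cA$ we have $\vep_n^{-1}D_n(g)=\sum_\bfh g_\bfh Z_{n,\bfh}$. For fixed $n$ the $Z_{n,\bfh}$ are uniformly bounded, so the cumulants of this series can be computed term by term. By the lemma and $\sum_\bfh|g_\bfh|<\infty$, its mean and all its cumulants of order $q\ge3$ tend to zero. By dominated convergence its variance tends to $\sum_{\bfh,\bfk}g_\bfh g_\bfk\Sigma(\bfh,\bfk)$. This proves Part 1.

The lemma also gives $\sup_\bfh\E[Z_{n,\bfh}^4]\le c$. As $\Delta_n\le\vep_n\max_{\bfh\in\Lambda_n^2}|Z_{n,\bfh}|$, we obtain $\E[\Delta_n^4]\le c\,n^2\vep_n^4=c\,(m/n)^2\to0$, which proves Part 2.
\end{proof}

\begin{remark}
The proof involves $\alpha_{j,k}$ only for one fixed pair $j,k$ at a time. Both theorems thus remain true if the uniform bound in {\bf (M)}(1) is relaxed to $\alpha_{j,k}(\ell)\le c_{j,k}\,\alpha(\ell)$ with arbitrary constants $c_{j,k}$.
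\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof2}
{\bf Existence and consistency.} By {\bf (W)}(4), the map $\Theta\mapsto f_\Theta\in\cA$ is continuous. By {\bf (W)}(2) and Wiener's lemma, so is $\Theta\mapsto1/f_\Theta$, and therefore $\sup_{\Theta\in\bfTh}\|1/f_\Theta\|_\cA\le c$. In particular, $\sigma_n^2$ is continuous and its set $M_n$ of minimizers is not empty.

We have $|\av{\wh f/f_\Theta}_n-\av{f/f_\Theta}_n|\le c\,\Delta_n$, and Riemann sums of jointly continuous functions converge uniformly in $\Theta$. Hence, uniformly on $\bfTh$,
\[
\sigma_n^2(\Theta)\stp\sigma^2(\Theta):=\exp\big(\av{\log f_\Theta}\big)\,\av{f/f_\Theta}\,.
\]
By Jensen's inequality and {\bf (W)}(3),
\[
\frac{\sigma^2(\Theta)}{\sigma^2(\Theta_0)}=\frac{\av{f/f_\Theta}}{\exp(\av{\log(f/f_\Theta)})}>1\,,\qquad\Theta\ne\Theta_0\,.
\]
Since $\sigma^2$ is continuous on a compact set, $\delta_n:=\sup_{\Theta\in M_n}|\Theta-\Theta_0|\stp0$.

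\medskip
{\bf An inequality for the score.} Let $Q\subset\bfTh$ be a closed cube centered at $\Theta_0$. Integrating \eqref{eq:der} along one coordinate at a time, we find that $f_\Theta$ may be differentiated term by term, and that $f_\Theta$ and $\partial_if_\Theta$ are bounded Lipschitz maps from $Q$ to $\cA$. The same holds for $1/f_\Theta$, because $1/f_\Theta-1/f_{\Theta'}=(f_{\Theta'}-f_\Theta)/(f_\Theta f_{\Theta'})$. As $\cA$ is a Banach algebra, it then holds for the components of
\[
\phi_\Theta=\nabla f_\Theta/f_\Theta\,,\qquad w_\Theta=\phi_\Theta-\av{\phi_\Theta}_n\qquad\text{and}\qquad w_\Theta/f_\Theta\,,
\]
with constants independent of $n$. In particular, the components of $\phi=\phi_{\Theta_0}$ and of $\psi$ belong to $\cA$.

Differentiation gives $\nabla\sigma_n^2(\Theta)=-\exp(\av{\log f_\Theta}_n)\,S_n(\Theta)$, where, since $\av{w_\Theta}_n=\bfz$,
\[
S_n(\Theta):=\av{\wh f\,w_\Theta/f_\Theta}_n=D_n(w_\Theta/f_\Theta)+\av{(f/f_\Theta-1)\,w_\Theta}_n\,.
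\]
For $\Theta,\Theta'\in Q$ within distance $\delta$ of $\Theta_0$, write
\begin{align*}
S_n(\Theta)-S_n(\Theta')={}&D_n(w_\Theta/f_\Theta-w_{\Theta'}/f_{\Theta'})+\av{(f/f_\Theta-1)(w_\Theta-w_{\Theta'})}_n\\
&+\av{w_{\Theta'}\,(f/f_\Theta-f/f_{\Theta'})}_n\,.
\end{align*}
The first two terms are bounded by $c\,\Delta_n|\Theta-\Theta'|$ and $c\,\delta\,|\Theta-\Theta'|$. Uniformly in $\bfw$, we have $w_{\Theta'}=w_{\Theta_0}+O(\delta)$, and the gradient of $f/f_\Theta$ is $-\phi+O(\delta)$ on the segment from $\Theta'$ to $\Theta$. So the third term is $-V_n(\Theta-\Theta')+O(\delta|\Theta-\Theta'|)$, where $V_n=\av{w_{\Theta_0}\phi^\top}_n\to V$. Altogether,
\begin{equation}\label{eq:key}
\big|S_n(\Theta)-S_n(\Theta')+V(\Theta-\Theta')\big|\le c\,\big(\delta+\Delta_n+|V_n-V|\big)\,|\Theta-\Theta'|\,.
\end{equation}

\medskip
{\bf Uniqueness and asymptotic normality.} Let $\lambda>0$ be the smallest eigenvalue of $V$, and put $\eta_n=c\,(\delta_n+\Delta_n+|V_n-V|)\stp0$. With probability tending to one, $M_n$ lies in the interior of $Q$ and $\eta_n\le\lambda/2$. We work on this event, on which $S_n$ vanishes on $M_n$.

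For $\Theta,\Theta'\in M_n$, \eqref{eq:key} gives $\lambda|\Theta-\Theta'|\le\eta_n|\Theta-\Theta'|$. Hence the minimizer is unique. For $\Theta=\Theta_n$ and $\Theta'=\Theta_0$, it gives
\[
\big|V(\Theta_n-\Theta_0)-S_n(\Theta_0)\big|\le\eta_n|\Theta_n-\Theta_0|\le\frac{2\eta_n}\lambda\,|S_n(\Theta_0)|\,,
\]
where the second inequality follows from the first and $\eta_n\le\lambda/2$. Finally, by Theorem~\ref{thm:per}, the Cram\'er--Wold device and $\av\phi_n\to\av\phi$,
\[
\vep_n^{-1}S_n(\Theta_0)=\vep_n^{-1}D_n(\psi)+\big(\av\phi-\av\phi_n\big)\,\vep_n^{-1}D_n(1/f)\std\sum_\bfh\psi_\bfh Z_\bfh\,.
\]
The last two displays show that $\vep_n^{-1}(\Theta_n-\Theta_0)\std\bfG$. \qed

\end{document}
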